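\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\LF}{L_{\mathsf{F}}}
\newcommand{\LSF}{L_{\mathsf{SF}}}
\newcommand{\Lsplit}{L_{\mathsf{split}}}
\newcommand{\Lconst}{L_{\mathsf{const}}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}

\begin{document}

\title{Optimal Hilbert calculi for the Grzegorczyk, G\"odel--L\"ob and intuitionistic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
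We show that each of the logics $\Grz$, $\GL$ and $\IPC$ has a strongest Hilbert calculus. The usual axiomatization with one extra rule polynomially simulates every finite system of admissible rules, even if substitution and eigenvariables are allowed. This calculus is polynomially equivalent to the quantified propositional calculus $\G$. In the case of $\Grz$, it also simulates cyclic proofs with cut and substitution.
\end{abstract}

\section{Introduction}

The Grzegorczyk logic $\Grz$ is the modal logic of finite partial orders. Its closest relatives are the G\"odel--L\"ob logic $\GL$ and the intuitionistic logic $\IPC$. Savateev and Shamkanov \cite{SS17} gave a calculus of non-well-founded proofs for $\Grz$ and eliminated cut from it. Cyclic proofs and a syntactic proof of Lyndon interpolation followed in \cite{SS21}. Such results show that very different calculi have the same theorems. We ask how much cycles, substitution and further schematic rules can shorten proofs.

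In classical logic all Frege systems are polynomially equivalent \cite{CR}, and substitution raises them exactly to extended Frege \cite{KP89}. For our three logics, Mints and Kojevnikov \cite{MK} and Je\v r\'abek \cite{J06} showed that admissible rules without side conditions do not strengthen Frege systems. Their arguments use feasible forms of the disjunction property and do not cover substitution. Indeed, building on the lower bounds of Hrube\v s \cite{Hr}, Je\v r\'abek \cite{J09} showed that here substitution gives an exponential speed-up over extended Frege. To our knowledge, the strength of the systems beyond this point has not been determined.

In this paper we find the top of this range. For $\IPC$ it is reached by adding to the Frege system the rule
\[
\frac{(A\to r)\to(q\to r)\vee(\neg q\to r)}{A}\qquad(q,r\text{ do not occur in }A),
\]
and for $\Grz$ and $\GL$ by adding a modal version of this rule. The resulting calculus simulates substitution and any finite set of admissible rules with eigenvariables. Although it has no quantifiers, it is polynomially equivalent to the sequent calculus $\G$ for quantified Boolean formulas \cite{KP90}, the standard proof system for polynomial-space reasoning. Substitution alone has the same power once an explicit unprovable disjunct is added to the end formula.

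Section~\ref{s2} contains the definitions and the main theorem. In Section~\ref{s3} we treat Kripke models inside $\G$. The two simulations are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} deals with substitution Frege and cyclic proofs, and Section~\ref{s7} with open questions.

\section{Preliminaries}\label{s2}

Throughout, $L$ is one of $\Grz$, $\GL$, $\IPC$. Modal formulas are built from variables and $\bot$ by $\to$ and $\Box$, with the usual abbreviations and $\boxdot A:=A\wedge\Box A$. Intuitionistic formulas are built by $\wedge,\vee,\to$. To treat the three logics together, we agree that \emph{for $\IPC$ both $\Box A$ and $\boxdot A$ mean $A$}.

The Frege system $\LF$ has finitely many standard axiom schemata, modus ponens and, in the modal case, necessitation. The modal axioms are those of $\mathsf{K4}$ together with
\begin{align*}
\GL:&\quad \Box(\Box A\to A)\to\Box A,\\
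\Grz:&\quad \Box A\to A,\qquad \Box(\Box(A\to\Box A)\to A)\to\Box A.
\end{align*}
Adding the substitution rule $A/\sigma A$ gives the \emph{substitution Frege} system $\LSF$.

Proofs are sequences, so lines can be reused, and size is the number of symbols. One system \emph{p-simulates} another if proofs in the second can be translated in polynomial time into proofs of the same formulas in the first. We call a proof \emph{short} if it is constructed in time polynomial in the data at hand. For example, induction on $A$ gives short $\LF$-proofs of \emph{replacement}:
\[
\boxdot(B\leftrightarrow C)\to(A[B/p]\leftrightarrow A[C/p]).
\]

A \emph{rule} is a figure $\alpha_1,\dots,\alpha_k/\beta$, where $k\geq0$, with a possibly empty list of \emph{eigenvariables} that do not occur in $\beta$. An \emph{instance} is given by a substitution $\sigma$ that maps the eigenvariables to distinct variables not occurring in $\sigma p$ for any other variable $p$ of the rule. The rule is \emph{admissible} if $L$ is closed under its instances. A \emph{Hilbert calculus} for $L$ is a finite set of admissible rules, with or without the substitution rule, that proves all theorems of $L$.

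Put
\[
\Sp_{q,r}(A):=\Box(A\to r)\to\Box(\boxdot q\to r)\vee\Box(\boxdot\neg q\to r).
\]
The calculus $\Lsplit$ is $\LF$ with the \emph{splitting rule} $\Sp_{q,r}(p)/p$, whose eigenvariables are $q$ and $r$. It does not have the substitution rule.

The splitting rule is admissible by the following \emph{doubling} construction. Take two disjoint copies of a finite model refuting $A$ and add a root, at which the old variables are false. Make $q$ true exactly on the first copy, and $r$ true exactly where $A$ is true. Then $\Sp_{q,r}(A)$ is false at the root.

Quantified Boolean formulas (QBFs) are built from variables, $\bot$ and $\top$ by $\to$ and $\forall$, and are identified up to renaming of bound variables. The system $\G$ is the classical sequent calculus for them, with cut. We let the left $\forall$-rule instantiate only by a variable or a constant. This version is polynomially equivalent to the usual one \cite{CN}.

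\begin{thm}\label{main}
There are polynomial-time maps $A\mapsto\Val(A)$ from formulas of $L$ to closed QBFs, and $\Phi\mapsto\Phi^\flat$ in the opposite direction, such that the following hold.
\begin{enumerate}
\item $\Lsplit$ p-simulates every Hilbert calculus for $L$.
\item Given $A$, the $\Lsplit$-proofs of $A$ and the $\G$-proofs of $\Val(A)$ can be translated into each other in polynomial time.
\item Given $\Phi$, the $\G$-proofs of $\Phi$ and the $\Lsplit$-proofs of $\Phi^\flat$ can be translated into each other in polynomial time.
\end{enumerate}
\end{thm}

The proof occupies the next three sections. It uses two known results. The first is uniform interpolation, due to Pitts \cite{Pi} for $\IPC$, Shavrukov \cite{Sh} for $\GL$ and Visser \cite{Vi} for $\Grz$.

\begin{prop}\label{uip}
For any formula $C$ and variables $\bar q$ there are formulas $\exists\bar q\,C$ and $\forall\bar q\,C$ of $L$, containing only variables of $C$ outside $\bar q$, such that for every $D$ without $\bar q$
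\[
L\vdash C\to D\iff L\vdash\exists\bar q\,C\to D,\qquad
L\vdash D\to C\iff L\vdash D\to\forall\bar q\,C.
\]
\end{prop}

The second gives bases of admissible rules. It is due to Iemhoff \cite{Ie} for $\IPC$ and Je\v r\'abek \cite{J05} for the modal logics.

\begin{prop}\label{basis}
If a rule $\gamma/\beta$ without eigenvariables is admissible, then $\beta$ is derivable from $\gamma$ in $\LF$ extended by the rules
\[
\Box P\vee\Box z\ \Big/\ \bigvee_{i\leq n}\Box(K\to b_i)\vee z.
\]
Here indices start from $1$, the numbers $n,l\geq0$ vary, and
\[
\begin{array}{lll}
\GL:\ & K=\boxdot a, & P=\Box a\to\bigvee_{i\leq n}\Box b_i;\\[2pt]
\Grz:\ & K=\boxdot\bigwedge_{j\leq l}a_j, & P=\bigwedge_{j\leq l}(a_j\leftrightarrow\Box a_j)\to\bigvee_{i\leq n}\Box b_i;\\[2pt]
\IPC:\ & K=\bigwedge_{j\leq l}(b_j\to a_j),\quad & P=K\to b_{l+1}\vee b_{l+2},\quad n=l+2.
\end{array}
\]
\end{prop}

We also need definitions in $\G$. The next lemma is essentially Skelley's simulation of Boolean programs \cite{Sk}; see also \cite{Av}. A proof is included in the Appendix.

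\begin{lem}\label{defs}
Let predicates $P_1,\dots,P_n$ be defined by $P_i(\bar x)\leftrightarrow\varphi_i(\bar x)$, where $\varphi_i$ is a QBF that may contain $P_1,\dots,P_{i-1}$ applied to variables and constants. In polynomial time one can construct QBFs $P_i^*(\bar x)$ and $\G$-proofs of these definitions with each $P_i$ replaced by $P_i^*$.
\end{lem}

So we use defined predicates freely. From now on, ``$\G$ proves'' means that there is a short $\G$-proof. Our arguments in $\G$ consist of polynomially many steps of quantifier reasoning about tuples of bits. Every induction in them has polynomial length and is written out step by step.

\section{Definable models}\label{s3}

In this section we describe Kripke models of exponential size inside $\G$ and define $\Val(A)$.

A \emph{definable model} $M$ of dimension $d$ and height $h$ is given by predicates on $d$-tuples of bits: ``$w$ is a world'', $w<v$, $\rk(w)=j$ for $0\leq j\leq h$, and $w\models p$ for the finitely many variables $p$ under consideration. The predicates may have parameters. The model comes with $\G$-proofs that, on worlds,
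\begin{itemize}
\item $\rk$ is a function and $<$ is transitive;
\item $w<v$ implies $\rk(v)<\rk(w)$;
\item in the case of $\IPC$, $w\models p$ and $w<v$ imply $v\models p$.
\end{itemize}
The accessibility relation $R$ is $<$ for $\GL$, and its reflexive closure for $\Grz$ and $\IPC$. The Kripke clauses serve as definitions of predicates $w\models C$. We write $M\models C$ if $C$ is true at all worlds.

\begin{lem}\label{frege}
Given a definable model $M$ and an $\LF$-proof of $C$, $\G$ proves $M\models C$.
\end{lem}
\begin{proof}
For $\IPC$, first prove by induction on formulas that truth persists along $<$. The rules, and all axioms other than those of L\"ob and Grzegorczyk, then follow directly from the definitions.

Suppose $w\models\Box(\Box B\to B)$ in the case of $\GL$. Every $v>w$ satisfies $B$, by induction on $\rk(v)$: the induction hypothesis gives $v\models\Box B$.

Suppose $w\models\Box(\Box(B\to\Box B)\to B)$ in the case of $\Grz$. We show $v\models\Box B$ for $v\geq w$ by induction on $\rk(v)$. All $v'>v$ satisfy $\Box B$. If $B$ were false at $v$, then $\Box(B\to\Box B)$, and hence $B$, would be true at $v$. So $v\models\Box B$. \qed
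\end{proof}

Fix a formula $A$. Let $\Sigma$ be the set of its subformulas. For $\Grz$, add $B\to\Box B$ and $\Box(B\to\Box B)$ for each subformula $\Box B$ of $A$. Put $N=|\Sigma|$. We identify a set $t\subseteq\Sigma$ with a tuple of bits $(t_C)_{C\in\Sigma}$ and write $t^c=\Sigma\setminus t$. The \emph{basic sequents} are the following ones, as far as their formulas lie in $\Sigma$:
\begin{itemize}
\item $(\bot\Rightarrow)$, $(B,\,B\to C\Rightarrow C)$ and $(C\Rightarrow B\to C)$;
\item $(\Rightarrow B,\,B\to C)$ for the modal logics, and $(\Box B\Rightarrow B)$ for $\Grz$;
\item for $\IPC$, $(B_0\wedge B_1\Rightarrow B_i)$, $(B_0,B_1\Rightarrow B_0\wedge B_1)$, $(B_i\Rightarrow B_0\vee B_1)$ and $(B_0\vee B_1\Rightarrow B_0,B_1)$.
\end{itemize}
A set $t$ is a \emph{type} if no basic sequent $\Gamma\Rightarrow\Delta$ has $\Gamma\subseteq t$ and $\Delta\subseteq t^c$.

In the modal case, let $t^+=\{B,\Box B\mid\Box B\in t\}$ and let $e(t)$ be the number of boxed formulas in $t^c$. For $\IPC$, let $t^+=t$ and $e(t)=|t^c|$. The next table defines when $t$ \emph{demands} a subformula $D$ of $A$, and associates formulas $D'$, $D''$ with $D$.
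\[
\begin{array}{c|c|c|c|c}
L & D & t\text{ demands }D & D' & D''\\ \hline
\GL & \Box B & D\notin t & \Box B & B\\
\Grz & \Box B & \ D\notin t,\ B\in t\ & \ \Box(B\to\Box B)\ & B\\
\IPC\ & \ B\to C\ & D\notin t,\ B\notin t & B & C
\end{array}
\]
A set $u$ \emph{meets} this demand if $t^+\cup\{D'\}\subseteq u$ and $D''\notin u$.

Note that $t^+\subseteq u$ implies $t^+\subseteq u^+$ and $e(u)\leq e(t)$. A type that demands $D$ does not contain $D'$, so $e(u)<e(t)$ whenever $u$ meets a demand of a type $t$. These facts are provable in $\G$, where $e$ is defined by recursion along an enumeration of $\Sigma$. From $\bigwedge t\to\Box\bigwedge t^+$ and the axioms of $L$ we obtain
\begin{equation}\label{key}
L\vdash\Box\Bigl(\bigwedge t^+\wedge D'\to D''\Bigr)\to\Bigl(\bigwedge t\to D\Bigr).
\end{equation}

\begin{lem}\label{truth}
Let $\sigma$ be a substitution, and let a type $t_w$ be definably assigned to each world $w$ of a definable model. Suppose $\G$ proves that
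\begin{enumerate}
\item $w<v$ implies $t_w^+\subseteq t_v$;
\item each demand of $t_w$ is met by $t_v$ for some $v>w$;
\item $w\models\sigma p$ iff $p\in t_w$, for the variables $p$ of $A$.
\end{enumerate}
Then $\G$ proves that $w\models\sigma C$ iff $C\in t_w$, for each subformula $C$ of $A$.
\end{lem}
\begin{proof}
Use induction on the subformula. The connectives that are evaluated locally are handled by the basic sequents.

If $\Box B\in t_w$, then $B\in t_v$ whenever $wRv$. If $\Box B\notin t_w$, then either $t_w$ demands $\Box B$, or $L=\Grz$ and $B\notin t_w$. In both cases $B\notin t_v$ for some $v$ with $wRv$.

For $\IPC$, if $B\to C\in t_w$ and $wRv$, then $B\in t_v$ implies $C\in t_v$. If $B\to C\notin t_w$, then $C\notin t_w$. So either $w$ itself is a counterexample to the implication, or $t_w$ demands it and the second condition supplies one. \qed
\end{proof}

We now express validity by elimination of types, in the manner of Pratt \cite{Pr}. Write
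\[
\El_k(a\Rightarrow b):=\forall u\,\bigl(a\subseteq u\wedge b\cap u=\emptyset\to\El_k(u)\bigr),
\]
and define the predicates $\El_0,\dots,\El_{N+1}$ by $\El_0(t)\leftrightarrow\bot$ and
\[
\El_{k+1}(t)\leftrightarrow (t\text{ is not a type})\vee\bigvee_D\bigl((t\text{ demands }D)\wedge\El_k(t^+,D'\Rightarrow D'')\bigr).
\]
Replace them once and for all by the QBFs of Lemma~\ref{defs}, and put
\[
\Val(A):=\El_{N+1}(\emptyset\Rightarrow A).
\]

\begin{lem}\label{canon}
One can construct in polynomial time a definable model $M_A$ such that $\G$ proves $(M_A\models A)\to\Val(A)$.
\end{lem}
\begin{proof}
The worlds are the pairs $(k,t)$ with $e(t)\leq k\leq N$ and $\neg\El_{k+1}(t)$. In particular, $t$ is a type. The rank of $(k,t)$ is $k$, and $p$ is true there iff $p\in t$. Put $(k,t)<(k',u)$ iff $k'<k$ and $t^+\subseteq u$.

If $(k,t)$ is a world, each demand of $t$ is met by some $u$ with $\neg\El_k(u)$. Since $e(u)<e(t)\leq k$, the pair $(k-1,u)$ is a world. Hence Lemma~\ref{truth} applies with the identity substitution. If $\Val(A)$ fails, there is a world $(N,t)$ with $A\notin t$, and $A$ is false there. \qed
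\end{proof}

\section{From Hilbert calculi to quantified Boolean proofs}\label{s4}

Here we show that $\G$ can follow any admissible rule backwards, turning a countermodel to the conclusion into a countermodel to a premise.

Call a rule \emph{$\G$-sound} if, from any instance and any definable model $M$, one can construct a definable model $M'$ and a $\G$-proof of
\[
\text{``if all premises are true in $M'$, then the conclusion is true in $M$''.}
\]
We impose two bounds. The dimension and the height may grow only by a constant depending on the rule. The new definitions and proofs may use the predicates of $M$ and the facts listed in the definition of a model, and must be constructed in time polynomial in the size of the instance, the dimension, the height and the number of variables and parameters.

The axioms and rules of $\LF$ are $\G$-sound with $M'=M$, by the proof of Lemma~\ref{frege}. So is the substitution rule $A/\sigma A$: keep the frame, and make each variable $p$ of $A$ true in $M'$ exactly where $\sigma p$ is true in $M$.

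\begin{lem}\label{visser}
The rules of Proposition~\ref{basis} are $\G$-sound.
\end{lem}
\begin{proof}
We suppress the substitution from the notation. The set $U$ of worlds of $M$ satisfying $K$ is closed upwards. Add a world $o$ of rank $h+1$ whose strict successors are the worlds of $U$. Add a world $o'$ of rank $h+2$ below all others. Make all variables false at both. Truth at the old worlds does not change.

Suppose the conclusion is not true in $M$. Then $z$ is false at some world, and each $b_i$ is false at some world of $U$. We claim that $P$ is false at $o$. In the modal cases each $\Box b_i$ is false at $o$, while $\Box a$, respectively each $a_j\leftrightarrow\Box a_j$, is true there. For $\IPC$ each $b_i$ is false at $o$ by persistence, so $K$ is true at $o$ and $P$ is false. Hence the premise is false at $o'$. \qed
\end{proof}

The main step concerns eigenvariables. The model below is a product of $M$ with a fixed finite set of types, as in the amalgamation arguments of \cite{Vi}. We use uniform interpolants to make it definable.

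\begin{lem}\label{pitts}
For any formula $\alpha$ and variables $\bar q$ occurring in it, the rule $\alpha/\forall\bar q\,\alpha$ with eigenvariables $\bar q$ is $\G$-sound.
\end{lem}
\begin{proof}
Use the notions of Section~\ref{s3} for the fixed formula $\alpha$, so that $\Sigma$ has constant size. For $t\subseteq\Sigma$ put
\[
\chi_t:=\bigwedge t\to\bigvee t^c,\qquad E_t:=\exists\bar q\bigwedge t,\qquad U_t:=\forall\bar q\,\chi_t.
\]
For $\Gamma,\Delta\subseteq\Sigma$, let $Z(\Gamma\Rightarrow\Delta)$ be the conjunction of the formulas $E_u\to U_u$ over all $u\supseteq\Gamma$ disjoint from $\Delta$. Each $E_u\to U_u$ implies $\chi_u$. So, by cuts on the remaining formulas of $\Sigma$, $Z(\Gamma\Rightarrow\Delta)$ implies $\bigwedge\Gamma\to\bigvee\Delta$. The following are theorems of $L$:
\begin{align}
&Z(\emptyset\Rightarrow\alpha)\to\forall\bar q\,\alpha,\label{p1}\\
&\Box Z(t^+,D'\Rightarrow D'')\to U_t,\quad\text{if $t$ demands $D$},\label{p2}\\
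&E_t\to\Box E_{t^+},\label{p3}\\
&E_t\to\Bigl(U_t\to\bigvee_{C\in t^c}E_{t\cup\{C\}}\Bigr).\label{p4}
\end{align}
Indeed, by Proposition~\ref{uip} it suffices to check (\ref{p1}) and (\ref{p2}) with the consequents $\alpha$ and $\chi_t$, and (\ref{p3}) and (\ref{p4}) with the antecedent $\bigwedge t$. The second follows from (\ref{key}), and the others are immediate.

Now fix an instance $\sigma$ and a model $M$. By Lemma~\ref{frege}, $\G$ proves that the $\sigma$-instances of any fixed list of theorems are true in $M$. We argue in $\G$.

Say that $t$ \emph{fits} $w$ if $w\models\sigma E_t$ and $w\not\models\sigma U_t$. In this case $t$ is a type, since otherwise $U_t$ is a theorem. Moreover, for a variable $p\in\Sigma$ outside $\bar q$,
\begin{equation}\label{atoms}
p\in t\iff w\models\sigma p,
\end{equation}
because $L\vdash E_t\to p$ if $p\in t$, and $L\vdash p\to U_t$ if $p\notin t$.

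The worlds of $M'$ are the pairs $(w,t)$ such that $t$ fits $w$. Put $\rk(w,t)=\rk(w)+e(t)$ and
\[
(w,t)<(v,u)\iff wRv,\quad t^+\subseteq u\quad\text{and}\quad\rk(v,u)<\rk(w,t).
\]
For $q$ in $\bar q$, the variable $\sigma q$ is true at $(w,t)$ iff $q\in t$. Every other variable has the same value as at $w$. This is a definable model, and the dimension and height have grown by $|\Sigma|$.

The projection $(w,t)\mapsto w$ is a p-morphism. It clearly preserves $R$. Suppose that $t$ fits $w$ and $w<v$. By (\ref{p3}), $v\models\sigma E_{t^+}$. Take a maximal $u\supseteq t^+$ with $v\models\sigma E_u$. By (\ref{p4}), $u$ fits $v$, and $(w,t)<(v,u)$. The case $v=w$ of a reflexive $R$ is trivial.

By induction, a formula without the variables $\sigma\bar q$ therefore has the same value at $(w,t)$ as at $w$. The eigenvariable condition and (\ref{atoms}) now give the third hypothesis of Lemma~\ref{truth} for the assignment $(w,t)\mapsto t$. The first hypothesis holds by definition.

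For the second, let $t$ fit $w$ and demand $D$. By (\ref{p2}), $\sigma\Box Z(t^+,D'\Rightarrow D'')$ is false at $w$. So some $u$ meeting the demand fits some $v$ with $wRv$. Since $e(u)<e(t)$, we have $(w,t)<(v,u)$.

Finally, suppose that $\sigma\forall\bar q\,\alpha$ is not true in $M$. By (\ref{p1}), some $t$ with $\alpha\notin t$ fits some $w$. By Lemma~\ref{truth}, $\sigma\alpha$ is false at $(w,t)$. \qed
\end{proof}

\begin{thm}\label{upper}
Fix a Hilbert calculus for $L$. Given a proof of $A$ in it and a definable model $M$, $\G$ proves $M\models A$. In particular, $\G$ proves $\Val(A)$.
\end{thm}
\begin{proof}
Consider a rule of the calculus with conclusion $\beta$. Let $\alpha$ be the conjunction of its premises and $\bar q$ the eigenvariables in $\alpha$. The rule $\forall\bar q\,\alpha/\beta$, without eigenvariables, is admissible (cf.\ \cite{BCGL}). Indeed, if $\sigma\forall\bar q\,\alpha$ is a theorem, redefine $\sigma$ to send the eigenvariables to fresh variables. Then $\sigma\alpha$, and hence $\sigma\beta$, is a theorem.

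By Proposition~\ref{basis} and Lemmas~\ref{visser} and~\ref{pitts}, each inference can thus be replaced by a bounded number of inferences by rules from a fixed finite set of $\G$-sound rules. Let $A_1,\dots,A_s=A$ be the resulting proof.

We proceed as in the classical simulation of substitution by extension \cite{KP89}. Take new parameters $c_1,\dots,c_s$ and put $M_s=M$. Given $M_k$, let $M_k'$ be the model supplied for the inference of $A_k$. Define $M_{k-1}$ by cases: it is $M_k$, with its tuples padded, if $c_k$ is false, and $M_k'$ if $c_k$ is true. Dimensions and heights grow by $O(s)$ in all, so the definitions have polynomial total size. Let
\[
S_k:=\forall c_{k+1}\dots\forall c_s\bigwedge_{i\leq k}(M_k\models A_i).
\]
The statement $S_0$ is trivial. Assume $S_{k-1}$. Taking $c_k$ false shows that $A_1,\dots,A_{k-1}$ are true in $M_k$. Taking $c_k$ true shows that they are true in $M_k'$, whence $M_k\models A_k$. So $\G$ proves $S_{k-1}\to S_k$ for each $k$, and hence $S_s$. The last assertion follows from Lemma~\ref{canon}. \qed
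\end{proof}

\section{From quantified Boolean proofs to the splitting rule}\label{s5}

Let $\Lconst$ be $\LF$ with substitution of $\bot$ or $\top$ for a variable. We simulate $\G$ in this system up to an unprovable disjunct, which the splitting rule then removes. Take variables $q_j,r_j$ for $j\geq1$ and put
\[
\Omega_0:=\bot,\qquad\Omega_j:=\Sp_{q_j,r_j}(\Omega_{j-1}).
\]
The formula $\Omega_j$ has $O(j)$ symbols. It is not a theorem, since splitting is admissible. We will use the following theorem of $L$:
\begin{equation}\label{sp}
\Box(\boxdot q\to C)\vee\Box(\boxdot\neg q\to C)\to\Sp_{q,r}(C).
\end{equation}

\begin{lem}\label{unpad}
Let $n\leq m$, and let $C$ contain no $q_j,r_j$ with $j>n$. From $\Lconst$-proofs of $\Omega_n\to C$ and $\boxdot C\vee\boxdot\Omega_m$ one obtains a short $\Lsplit$-proof of $C$.
\end{lem}
\begin{proof}
First, $\Lsplit$ p-simulates $\Lconst$. From $B$, replacement gives $\boxdot x\to B[\top/x]$. Necessitation and (\ref{sp}) give $\Sp_{x,r}(B[\top/x])$ with $r$ fresh, and splitting gives $B[\top/x]$. The case of $\bot$ is symmetric.

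Put $C_n=C$ and $C_j=\Sp_{q_j,r_j}(C_{j-1})$ for $j>n$. Since $\Sp$ is monotone, we successively derive $\Omega_j\to C_j$. By (\ref{sp}) we have $\Box C_{j-1}\to C_j$, and so $\boxdot C_{j-1}\to\boxdot C_j$. Thus both $\boxdot C$ and $\boxdot\Omega_m$ imply $C_m$. Now apply splitting $m-n$ times. \qed
\end{proof}

Fix a finite set $X$ containing all variables, free or bound, of the QBFs to be considered, and a bound $m$ on their quantifier depth. We take $X$ disjoint from the $q_j,r_j$. For a QBF $\varphi$ of depth $\delta(\varphi)\leq j\leq m$, define a formula $\varphi^j$ of $L$. Variables and constants are unchanged, and
\[
(\varphi\to\psi)^j:=\varphi^j\to\psi^j\vee\Omega_j,\qquad
(\forall y\,\varphi)^j:=\Box\bigl(\boxdot q_j\vee\boxdot\neg q_j\to\varphi^{j-1}[q_j/y]\bigr).
\]
This is a variant of the translations of Ladner \cite{La}, Statman \cite{St} and \v Svejdar \cite{Sv}. We use all levels $j$ at once:
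\[
\T\varphi:=\bigwedge_{j=\delta(\varphi)}^m\boxdot\varphi^j,\qquad
\F\varphi:=\bigwedge_{j=\delta(\varphi)}^m\boxdot(\varphi^j\to\Omega_j).
\]
These formulas have polynomial size. Both operations commute with substituting a constant or a variable of $X$ for a free variable.

\begin{lem}\label{horn}
The following have short $\LF$-proofs, where $c\in\{\bot,\top\}$:
\begin{enumerate}
\item[(a)] $\T\top$,\quad $\F\bot$,\quad $\boxdot x\to\T x$,\quad $\boxdot\neg x\to\F x$;
\item[(b)] $\F\varphi\vee\T\psi\to\T(\varphi\to\psi)$,\quad $\T\varphi\wedge\F\psi\to\F(\varphi\to\psi)$;
\item[(c)] $\T\varphi[\bot/y]\wedge\T\varphi[\top/y]\to\T\forall y\,\varphi$,\quad $\F\varphi[c/y]\to\F\forall y\,\varphi$;
\item[(d)] $\T\varphi\wedge\F\varphi\to\boxdot\Omega_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Only (c) is not immediate. Write $B(y)$ for $\varphi^{j-1}$. By replacement, $\boxdot q_j$ implies $B(q_j)\leftrightarrow B(\top)$, and $\boxdot\neg q_j$ implies $B(q_j)\leftrightarrow B(\bot)$. This gives
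\begin{gather*}
\Box B(\bot)\wedge\Box B(\top)\to(\forall y\,\varphi)^j,\\
\Box(B(\top)\to\Omega_{j-1})\to\bigl((\forall y\,\varphi)^j\to\Box(\boxdot q_j\to\Omega_{j-1})\bigr).
\end{gather*}
The last boxed formula implies $\Omega_j$ by (\ref{sp}). The case $c=\bot$ is symmetric. It remains to apply $\boxdot$ to these implications and use $\boxdot C\to\boxdot\Box C$. \qed
\end{proof}

Put $\Rig:=\bigwedge_{x\in X}(\boxdot x\vee\boxdot\neg x)$. Then $\Rig$ implies $\boxdot\Rig$, and under $\Rig$ quantifier-free formulas over $X$ obey classical logic. We now build a single $\Lconst$-proof, adding a polynomial amount to it at each of polynomially many steps. We write $\Xi\Vdash\Theta$ when we have derived
\[
\Rig\wedge\bigwedge\Xi\to\bigvee\Theta\vee\boxdot\Omega_m.
\]
This relation is closed under weakening and cut. It is also closed under substituting a constant $c$ for $x\in X$, because $\Rig$ implies $\Rig[c/x]$.

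Disjunctions like the one in part (a) of the next lemma were given short substitution proofs by Je\v r\'abek \cite{J23}.

\begin{lem}\label{transfer}
\begin{enumerate}
\item[(a)] $\Vdash\T\varphi,\F\varphi$.
\item[(b)] For quantifier-free $\theta$, we have $\Vdash\T\theta,\boxdot\neg\theta$ and $\T\theta\Vdash\boxdot\theta$.
\item[(c)] Given a $\G$-proof of $\Gamma\Rightarrow\Delta$, we have $\T\Gamma\Vdash\T\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use induction on $\varphi$ and Lemma~\ref{horn}. For $\forall y\,\psi$, substitute $\bot$ and $\top$ for $y$ in the line already derived for $\psi$. Each subformula is treated once.

(b) By induction on $\theta$, $\Rig$ implies $(\boxdot\theta\wedge\T\theta)\vee(\boxdot\neg\theta\wedge\F\theta)$. Apply Lemma~\ref{horn}(d).

(c) By (a) and Lemma~\ref{horn}(d), we may exchange $\F\varphi$ on one side of $\Vdash$ for $\T\varphi$ on the other. So Lemma~\ref{horn} yields
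\begin{gather*}
\Vdash\T\top,\qquad\T\bot\Vdash,\qquad
\Vdash\T\varphi,\T(\varphi\to\psi),\qquad\T\psi\Vdash\T(\varphi\to\psi),\\
\T\varphi,\T(\varphi\to\psi)\Vdash\T\psi,\qquad
\T\forall y\,\varphi\Vdash\T\varphi[c/y],\\
\T\varphi[\bot/y],\T\varphi[\top/y]\Vdash\T\forall y\,\varphi.
\end{gather*}
Distinguishing the cases $\boxdot x$ and $\boxdot\neg x$ and using replacement, we also get $\T\forall y\,\varphi\Vdash\T\varphi[x/y]$ for $x\in X$. Cuts with these facts simulate the propositional rules and the left $\forall$-rule. For the right $\forall$-rule, substitute $\bot$ and $\top$ for the eigenvariable in the translated premise, and cut with the last displayed fact. \qed
\end{proof}

It remains to pass from $\T\Val(A)$ to $A$. We choose $X$ and the $q_j,r_j$ disjoint from the variables of $A$.

\begin{lem}\label{reflect}
For suitable $X$ and $m$ of size polynomial in $|A|$, and for any larger ones, $\T\Val(A)\Vdash\boxdot A$.
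\end{lem}
\begin{proof}
Choose $X$ and $m$ to accommodate the short $\G$-proofs used below. For tuples $a,b$ of quantifier-free formulas over $X$, indexed by $\Sigma$, put
\[
\langle a\Rightarrow b\rangle:=\boxdot\Bigl(\bigwedge_{C\in\Sigma}(a_C\to C)\to\bigvee_{C\in\Sigma}(b_C\wedge C)\Bigr).
\]

\emph{Claim.} Let $u$ be a tuple of variables not occurring in $a,b$. If $\T\El_k(u)\Vdash\langle u\Rightarrow u^c\rangle$, then $\T\El_k(a\Rightarrow b)\Vdash\langle a\Rightarrow b\rangle$.

Enumerate $\Sigma$ as $C_1,\dots,C_N$, write $u_l$ for $u_{C_l}$, and let
\[
K_i:=\boxdot\Bigl(\bigwedge_C(a_C\to C)\wedge\bigwedge_{l\leq i}(u_l\to C_l)\to\bigvee_C(b_C\wedge C)\vee\bigvee_{l\leq i}(\neg u_l\wedge C_l)\Bigr).
\]
Let $\theta$ be the formula $a\subseteq u\wedge b\cap u=\emptyset$. Since $\G$ proves $\El_k(a\Rightarrow b),\theta\Rightarrow\El_k(u)$, Lemma~\ref{transfer}(c) and the hypothesis give $\T\El_k(a\Rightarrow b),\T\theta\Vdash K_N$.

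We also have $\boxdot\neg\theta\Vdash K_N$. Indeed, if $\theta$ fails, then $a_C\wedge\neg u_C$ or $b_C\wedge u_C$ holds for some $C$, and either makes the implication in $K_N$ trivial. By Lemma~\ref{transfer}(b), $\T\El_k(a\Rightarrow b)\Vdash K_N$.

A cut on $C_i$ shows that $K_i[\top/u_i]$ and $K_i[\bot/u_i]$ together imply $K_{i-1}$. The variable $u_i$ does not occur in $\T\El_k(a\Rightarrow b)$. So two substitutions take us from $K_i$ to $K_{i-1}$. After $N$ steps we reach $K_0$, which proves the Claim.

We now show $\T\El_k(t)\Vdash\langle t\Rightarrow t^c\rangle$ by induction on $k$, using a new tuple of variables $t$ for each $k$. For $k=0$, $\G$ refutes $\El_0(t)$. For the step, by the definition of $\El_{k+1}$ and Lemma~\ref{transfer}(b),(c), it suffices to derive
\begin{align*}
\boxdot(t\text{ is not a type})&\Vdash\langle t\Rightarrow t^c\rangle,\\
\boxdot\neg t_D,\ \T\El_k(t^+,D'\Rightarrow D'')&\Vdash\langle t\Rightarrow t^c\rangle\qquad\text{for each }D.
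\end{align*}
The first follows by cases over the basic sequents, all of which are provable in $L$.

For the second, the Claim gives $\langle t^+,D'\Rightarrow D''\rangle$. Under $\Rig$, the formula $\bigwedge_C(t_C\to C)$ implies $\Box\bigwedge_C(t^+_C\to C)$, by cases on each $t_C$ separately. So, as in (\ref{key}), we obtain $\boxdot(\bigwedge_C(t_C\to C)\to D)$. With $\boxdot\neg t_D$ this yields $\langle t\Rightarrow t^c\rangle$.

A last application of the Claim, with $k=N+1$, $a=\emptyset$ and $b=\{A\}$, finishes the proof. \qed
\end{proof}

\begin{thm}\label{lower}
From $A$ and a $\G$-proof of $\Val(A)$ one can construct in polynomial time an $\Lconst$-proof of $\boxdot A\vee\boxdot\Omega_m$ for some $m$, and an $\Lsplit$-proof of $A$.
\end{thm}
\begin{proof}
Lemmas~\ref{transfer}(c) and~\ref{reflect} give $\Vdash\boxdot A$. Substituting $\top$ for all variables of $X$ removes $\Rig$. Then apply Lemma~\ref{unpad} with $n=0$. \qed
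\end{proof}

For a closed QBF $\Phi$ of depth $n$, put $\Phi^\flat:=\Phi^n\vee\Omega_n$.

\begin{thm}\label{qbf}
$\G$-proofs of $\Phi$ and $\Lsplit$-proofs of $\Phi^\flat$ can be translated into each other in polynomial time.
\end{thm}
\begin{proof}
A $\G$-proof of $\Phi$ gives $\Vdash\T\Phi$ by Lemma~\ref{transfer}(c). Removing $\Rig$, we get an $\Lconst$-proof of $\boxdot\Phi^\flat\vee\boxdot\Omega_m$, and Lemma~\ref{unpad} applies.

For the converse take $m=n$. Start from one world and apply the doubling construction of Section~\ref{s2} to $\Omega_0,\dots,\Omega_{n-1}$ in turn. Each step adds two bits to the dimension and one to the height. We obtain a definable model $M$, and $\G$ proves that $\Omega_n$ is false at its root. Let each $x\in X$ be true at all worlds or at none, according to the value of a parameter also called $x$.

By induction on the subformulas $\varphi$ of $\Phi$, $\G$ proves for all values of the parameters
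\[
\varphi\to(M\models\T\varphi),\qquad\neg\varphi\to(M\models\F\varphi).
\]
The steps are given by Lemmas~\ref{frege} and~\ref{horn}(a)--(c). In the quantifier step we also use that $B[c/y]$ is true at a world iff $B$ is true there with the parameter $y$ set to $c$.

Given a proof of $\Phi^\flat$, $\G$ proves $M\models\Phi^n\vee\Omega_n$ by Theorem~\ref{upper}. If $\Phi$ were false, then $M\models\Phi^n\to\Omega_n$, and so $M\models\Omega_n$. Hence $\G$ proves $\Phi$. \qed
\end{proof}

Theorems~\ref{upper} and~\ref{lower} give the first two parts of Theorem~\ref{main}, and Theorem~\ref{qbf} is the third. In particular, $\Val(A)$ is true iff $L\vdash A$, and $\Phi$ is true iff $L\vdash\Phi^\flat$.

\section{Substitution and non-well-founded proofs}\label{s6}

We draw some consequences for more familiar systems. A proof system is \emph{polynomially bounded} if all its theorems have proofs of polynomial size.

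\begin{cor}\label{padding}
\begin{enumerate}
\item Some Hilbert calculus for $L$ is polynomially bounded iff $\G$ is polynomially bounded on closed QBFs.
\item $\Lsplit$ has exponential speed-up over extended Frege for $L$.
\item $\G$-proofs of $\Val(A)$ and $\LSF$-proofs of formulas $\boxdot A\vee\boxdot\Omega_m$, where $m$ is arbitrary and $\Omega_m$ shares no variables with $A$, can be translated into each other in polynomial time.
\end{enumerate}
\end{cor}
\begin{proof}
The first part follows from Theorem~\ref{main}. The second holds because $\Lsplit$ p-simulates $\LSF$, which has this speed-up \cite{J09}. One direction of the third is Theorem~\ref{lower}. For the other, translate the $\LSF$-proof into $\Lsplit$, remove $\Omega_m$ as in Lemma~\ref{unpad}, and apply Theorem~\ref{upper}. \qed
\end{proof}

The disjunct $\Omega_m$ cannot be dropped without a collapse in classical proof complexity.

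\begin{cor}
For quantifier-free $\varphi$, $\G$-proofs of $\varphi$ and $\Lsplit$-proofs of $\neg\neg\varphi$ can be translated into each other in polynomial time. Hence, if $\LSF$ p-simulates $\Lsplit$, then classical extended Frege p-simulates $\G$ on propositional tautologies.
\end{cor}
\begin{proof}
Given a proof of $\neg\neg\varphi$, apply Theorem~\ref{upper} to a one-world model whose valuation is given by parameters.

Conversely, given a $\G$-proof of $\varphi$, $\G$ proves that $\neg\neg\varphi$ is true in any definable model. In the modal case $\varphi$ is evaluated classically at every world. For $\IPC$ this holds at maximal worlds, and each world sees a maximal one by induction on rank. Now use Lemma~\ref{canon} and Theorem~\ref{lower}.

Finally, an $\LSF$-proof becomes a classical substitution Frege proof if we erase the boxes, or, for $\GL$, replace boxed formulas by $\top$. Extended Frege p-simulates such proofs \cite{KP89}. \qed
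\end{proof}

Say that $\LSF$ has the \emph{feasible disjunction property} if, whenever $\Box A\vee\Box B$ has a proof of size $s$, one of $A$, $B$ has a proof of size polynomial in $s$. The system $\LF$ has this property \cite{MK,J06}.

\begin{cor}
$\LSF$ has the feasible disjunction property iff it is polynomially bounded.
\end{cor}
\begin{proof}
The implication from right to left is the disjunction property of $L$. For the other, let $L\vdash A$, take $m$ from Lemma~\ref{reflect}, and put $B:=\F\Val(A)\vee\boxdot\Omega_m$. By Lemmas~\ref{transfer}(a) and~\ref{reflect}, $\Box A\vee\Box B$ has an $\LSF$-proof of size polynomial in $|A|$.

By Lemma~\ref{horn}(a)--(c) and induction, $L$ proves $\T\Phi$ for every true closed $\Phi$ of depth at most $m$, and $\F\Phi$ for every false one. So $L\vdash\T\Val(A)$, and $B$ implies $\Omega_m$ by Lemma~\ref{horn}(d). Thus $B$ is unprovable, and it is $A$ that has a proof of polynomial size. \qed
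\end{proof}

Now we return to the calculus $\Grz_\infty$ of \cite{SS17}. It has the initial sequents $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$, the classical rules for $\to$, and the rules
\[
\mathsf{refl}\ \frac{\Gamma,A,\Box A\Rightarrow\Delta}{\Gamma,\Box A\Rightarrow\Delta}\,,\qquad
\Box\ \frac{\Gamma,\Box\Pi\Rightarrow A,\Delta\qquad\Box\Pi\Rightarrow A}{\Gamma,\Box\Pi\Rightarrow\Box A,\Delta}\,.
\]
A \emph{cyclic proof with substitution} is a finite graph of sequents built by these rules, cut, weakening and substitution, in which every cycle passes from the conclusion of some $\Box$-inference to its right premise. So a branch may return to an earlier sequent up to substitution.

\begin{thm}
$\Grz_{\mathsf{split}}$ p-simulates cyclic proofs with substitution. Conversely, a proof of $A$ in any fixed Hilbert calculus for $\Grz$ can be translated in polynomial time into a cyclic proof with substitution of $\Rightarrow\boxdot A\vee\boxdot\Omega_m$ for some $m$.
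\end{thm}
\begin{proof}
Take a cyclic proof of $\Rightarrow A$. By the condition on cycles, we can number its nodes so that every premise, except the right premises of $\Box$, precedes its conclusion. For $j$ up to the height of $M_A$, let $(j,i)$ be the assertion that the $i$th sequent is true at all worlds of rank $j$. Order these assertions lexicographically.

In any definable model on the frame of $M_A$, $\G$ derives $(j,i)$ from earlier assertions unless node $i$ is obtained by substitution. For the rule $\Box$, use the left premise at the given world and the right premise at its strict successors, which have smaller rank. For substitution, $(j,i)$ follows from the assertion for the premise in the model with the changed valuation.

Repeat the construction of the models $M_k$ from Theorem~\ref{upper}, with these assertions in place of the lines. All the $M_k$ have the frame of $M_A$. Thus $\G$ proves $M_A\models A$, and we apply Lemma~\ref{canon} and Theorem~\ref{lower}.

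For the converse, by Theorems~\ref{upper} and~\ref{lower} it suffices to simulate $\Grz_{\mathsf{SF}}$. Each axiom of $\mathsf{S4}$ is a substitution instance of a formula with a fixed finite proof. The $\infty$-proof of $\Box(\Box(p\to\Box p)\to p)\Rightarrow p$ in \cite[Section~3]{SS17} is the unfolding of a cyclic proof, and the rules $\Box$ and $\to_{\mathsf R}$ turn it into a proof of the Grzegorczyk axiom. Necessitation is the rule $\Box$ with two equal premises. Modus ponens is obtained by weakening and cut. \qed
\end{proof}

\section{Conclusion and Future Work}\label{s7}

For $\Grz$, $\GL$ and $\IPC$, proving that no Hilbert calculus is polynomially bounded is the same problem as proving this for $\G$. We have not proved such a lower bound. Our optimality statement concerns Hilbert calculi in the language of the logic, and not arbitrary proof systems in the sense of \cite{CR}.

In the modal case, Lemmas~\ref{horn} and~\ref{transfer} use only the axioms of $\mathsf{K4}$. Lemma~\ref{pitts}, however, depends on uniform interpolation, which fails for $\mathsf{K4}$ and $\mathsf{S4}$. We do not know whether these two logics have an optimal Hilbert calculus. It would also be interesting to find restrictions of the splitting rule that correspond to the fragments $\G_i$ of $\G$.

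\section*{Appendix}
\subsection*{Proof of Lemma~\ref{defs}}

Introduce a predicate for every subformula of every $\varphi_i$, and replace $\forall y\,P(\bar x,y)$ by $P(\bar x,\bot)\wedge P(\bar x,\top)$. The old definitions have short proofs from the new ones. So we may assume that each $\varphi_i$ is quantifier-free and has at most two occurrences of predicates.

Let a tuple $w$ consist of an index $i$ in binary and the arguments of $P_i$, padded with $\bot$. By cases on the index, all definitions combine into one recursion
\[
f(w)\leftrightarrow\theta\bigl(w,f(a_0(w)),f(a_1(w))\bigr).
\]
Here $\theta$, $a_0$, $a_1$ are quantifier-free and of polynomial size, and $a_0$, $a_1$ decrease every index from $1$ to $n$. For index $0$ we let $\theta$ be false. Put $H_0(w,z):=\neg z$ and
\begin{multline*}
H_{k+1}(w,z):=\exists z_0\exists z_1\Bigl[(z\leftrightarrow\theta(w,z_0,z_1))\wedge{}\\
\forall w'\forall z'\Bigl(\bigvee_{i=0,1}\bigl(w'=a_i(w)\wedge(z'\leftrightarrow z_i)\bigr)\to H_k(w',z')\Bigr)\Bigr].
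\end{multline*}
Since $H_k$ occurs only once in $H_{k+1}$, these formulas have polynomial size for $k\leq n+1$. Let $f_k(w):=H_k(w,\top)$. For $k=0,\dots,n$ in turn, $\G$ proves
\begin{gather*}
H_k(w,z)\leftrightarrow(z\leftrightarrow f_k(w)),\\
f_{k+1}(w)\leftrightarrow\theta\bigl(w,f_k(a_0(w)),f_k(a_1(w))\bigr),\\
\mathrm{index}(w)\leq k\to\bigl(f_{k+1}(w)\leftrightarrow f_k(w)\bigr).
\end{gather*}
Indeed, the first statement for $k$ fixes $z_0$ and $z_1$ in $H_{k+1}$. This gives the second for $k$ and the first for $k+1$. The third is clear for index $0$. Otherwise it follows from the second for $k$ and $k-1$ and the third for $k-1$, because $a_0$ and $a_1$ decrease the index.

Hence $f_n$ provably satisfies the recursion on all indices up to $n$, and we take $P_i^*(\bar x):=f_n(i,\bar x,\bot,\dots,\bot)$. \qed

\end{document}
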